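# A short proof of the breakdown of concavity of mutual information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kireeva and Mourrat showed that observing a signal through two different channels can be less informative than using either channel twice. They deduced that a mutual information arising in the sparse stochastic block model is not concave, even in the limit of large system size. We give a short, self-contained proof of both results, with the same constants. The conditional entropy of a fair bit is an integral of a complex Hellinger transform against a positive measure. This turns the failure of concavity into the integral of a square, and the quantitative bound into one application of the Cauchy–Schwarz inequality.

## 1. The theorem

Let $S$ be uniform on $\{0,1\}$. Logarithms are natural. Given $a,b\in[0,1]$, *channel 1* outputs a $\mathrm{Ber}(a)$ variable if $S=1$ and a $\mathrm{Ber}(b)$ variable if $S=0$. *Channel 2* does the same with $a$ and $b$ exchanged. All channel uses are conditionally independent given $S$. Write $X_j,X_j'$ for two outputs of channel $j$, and set

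$$
G(a,b)=I(S;X_1,X_1')+I(S;X_2,X_2')-2I(S;X_1,X_2).
$$

The first two terms are equal by the symmetry $S\mapsto1-S$. So $G>0$ means that repeating either channel gives strictly more information than using each once. For conditionally independent observations, $I(S;X,X')=I(S;X)+I(S;X')-I(X;X')$. Hence also $G=2I(X_1;X_2)-I(X_1;X_1')-I(X_2;X_2')$, which is the form used in [1].

Now fix distinct $p_0,p_1\ge0$. (If $p_0=p_1$, all the mutual informations below vanish.) Put

$$
\kappa=\frac{(p_1-p_0)^6}{6(p_0+p_1)^4}.
$$

For an integer $N\ge\max(p_0,p_1)$, take $(a,b)=(p_1/N,p_0/N)$. For $t=(t_1,t_2)\in[0,\infty)^2$, use channel $j$ a $\mathrm{Poisson}(Nt_j)$ number of times, these two numbers being independent of each other and of everything else. Let $Y_t$ be the pair of output strings, and define

$$
\mathcal I_N(t)=I(S;Y_t).
$$

This is the function from the stochastic block model studied in [1, Section 4]. Write $D=\partial_{t_1}-\partial_{t_2}$. Partial derivatives on the boundary of the quadrant are one-sided.

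**Theorem.**

**(a)** *For all distinct $a,b\in[0,1]$,*

$$
G(a,b)\ \ge\ \frac{(a-b)^6}{6}\left(\frac1{(a+b)^2}-\frac1{(2-a-b)^2}\right)^2. \tag{1}
$$

*In particular, $G(a,b)>0$ if $a+b\ne1$, and $G(\varepsilon p_1,\varepsilon p_0)\ge\kappa\varepsilon^2-O(\varepsilon^4)$ as $\varepsilon\to0$.*

**(b)** *As $N\to\infty$, the functions $\mathcal I_N$ converge pointwise, with all their derivatives, to a function $\mathcal I_\infty$. For every $N\le\infty$, the function $\mathcal I_N$ is smooth on $[0,\infty)^2$ and all entries of its Hessian are nonpositive.*

**(c)** *We have*

$$
D^2\mathcal I_N(0,0)\ge\kappa-O(N^{-2})\qquad\text{and}\qquad D^2\mathcal I_\infty(0,0)\ge\kappa .
$$

*The function $\mathcal I_N$ fails to be concave for $N=\infty$ and for every finite $N\ne p_0+p_1$.*

## 2. Previous work and what is new

The theorem contains the main results of Kireeva and Mourrat [1, Propositions 2.3 and 4.1]. They prove the asymptotic bounds in (a) and (c) with errors $o(\varepsilon^2)$ and $o(1)$, the bound for $\mathcal I_\infty$, the sign of the Hessian entries, and non-concavity for all sufficiently large $N\le\infty$. The existence of $\mathcal I_\infty$ is due to Dominguez and Mourrat [2, Lemma 3.1]. See [3] for the consequences of non-concavity for variational formulas.

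To my knowledge, the proof in [1] is the only previous proof of these results. It rests on three separate calculations:

1. a Taylor expansion in $\varepsilon$ of the four terms of $I(X_1;X_2)$;
2. a differentiation of Poisson sums for finite $N$;
3. for $N=\infty$, a long computation of the three second derivatives of a double series imported from [2].

**The new contribution is a proof that replaces all three calculations by one integral formula.** In this formula the parameters $t_1,t_2$ appear only in an exponential, so derivatives can be read off and the limit follows by dominated convergence. No result of [1] or [2] is used.

The proof also gives more. The bound (1) is non-asymptotic, and Section 5 shows that concavity fails at every point of the diagonal. Based on numerical evidence, [1] suggested that $G(a,b)>0$ whenever $a\ne b$. By (1) this holds off the line $a+b=1$; on that line $G=0$. The sign of $G$ alone can also be extracted from an even/odd decomposition that Pichler [4, Section 3] developed for other problems.

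The ingredients are known. Identity (3) below is the spectral representation of the Jensen–Shannon kernel, due to Fuglede and Topsøe [5] and, in this explicit form, Vedaldi and Zisserman [6]; see also [7]. We include a proof. The multiplicativity of the Hellinger transform is classical [8].

## 3. Conditional entropy as an integral

Define two positive measures on $\mathbb R$, both with all moments finite:

$$
d\nu=\frac{d\xi}{2\cosh(\pi\xi/2)},\qquad d\mu=\frac{d\nu}{1+\xi^2}.
$$

We use the textbook Fourier integral

$$
\int e^{iu\xi}\,d\nu=\frac1{\cosh u}\qquad(u\in\mathbb R). \tag{2}
$$

(Shifting the contour to $\mathbb R+2i$, across the single pole at $i$, shows that $1+e^{-2u}$ times the integral equals $2e^{-u}$.) Since $1/\cosh u=1-u^2/2!+5u^4/4!-\cdots$, we have $\int\xi^2\,d\nu=1$ and $\int\xi^4\,d\nu=5$.

For $a,b\ge0$, define a function of $\xi$ by

$$
z(a,b)=a^{(1+i\xi)/2}\,b^{(1-i\xi)/2},
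$$

with $z(a,b)=0$ if $ab=0$.

**Lemma.** *For $a,b\ge0$ not both zero, with $0\log0=0$,*

$$
2\int z(a,b)\,d\mu=(a+b)\log(a+b)-a\log a-b\log b, \tag{3}
$$

$$
2\int \xi\,\operatorname{Im}z(a,b)\,d\nu=(a-b)-\frac{(a-b)^3}{(a+b)^2}. \tag{4}
$$

*Proof.* Both sides of each identity vanish if $ab=0$, and are homogeneous of degree one in $(a,b)$. So we may take $(a,b)=(e^u,e^{-u})$, for which $z(a,b)=e^{iu\xi}$. Then (4) reads $\int\xi\sin(u\xi)\,d\nu=\sinh u/\cosh^2u$, which follows by differentiating (2).

Identity (3) says that $g(u)=\int e^{iu\xi}\,d\mu$ equals

$$
f(u)=\cosh u\,\log(2\cosh u)-u\sinh u .
$$

By (2), $g-g''=1/\cosh u$. From $f'=\sinh u\,\log(2\cosh u)-u\cosh u$ we get $f-f''=1/\cosh u$ as well. The function $g$ is bounded, and so is $f(u)=|u|e^{-|u|}+\cosh u\,\log(1+e^{-2|u|})$. Thus $f-g$ is a bounded solution of $y''=y$ on $\mathbb R$, and is therefore zero. ∎

Let $Y$ be an observation with countably many values, and let $Q_s(y)=\mathbb P(Y=y\mid S=s)$. Its *Hellinger transform* is the function of $\xi$ given by

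$$
Z_Y=\sum_y z\big(Q_1(y),Q_0(y)\big).
$$

The sum converges absolutely, and $|Z_Y|\le\sum_y\sqrt{Q_0(y)Q_1(y)}\le1$. For $(a,b)=(Q_1(y),Q_0(y))$, half the right side of (3) is $\mathbb P(Y=y)\,H(S\mid Y=y)$. Summing over $y$ gives

$$
\log 2-I(S;Y)=H(S\mid Y)=\int Z_Y\,d\mu. \tag{5}
$$

The relations $z(aa',bb')=z(a,b)z(a',b')$, $z(b,a)=\overline{z(a,b)}$ and $z(c,c)=c$ give three rules.

- If $Y$ and $Y'$ are conditionally independent given $S$, then $Z_{(Y,Y')}=Z_YZ_{Y'}$.
- Exchanging $Q_0$ and $Q_1$ replaces $Z_Y$ by $\overline{Z_Y}$.
- A string of conditionally independent copies of $Y$, with an independent $\mathrm{Poisson}(m)$ length, has transform $\sum_{\ell\ge0}e^{-m}\frac{m^\ell}{\ell!}Z_Y^\ell=e^{-m(1-Z_Y)}$.

## 4. Proof of the theorem

One output of channel 1 has transform

$$
Z=z(a,b)+z(1-a,1-b),
$$

and one output of channel 2 has transform $\bar Z$.

### Proof of (a)

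By (5) and the product rule,

$$
G(a,b)=\int\big(2Z\bar Z-Z^2-\bar Z^2\big)\,d\mu=4\int(\operatorname{Im}Z)^2\,d\mu. \tag{6}
$$

The Cauchy–Schwarz inequality gives

$$
\left(2\int\xi\operatorname{Im}Z\,d\nu\right)^2
\le\int\xi^2(1+\xi^2)\,d\nu\,\cdot\,4\int\frac{(\operatorname{Im}Z)^2}{1+\xi^2}\,d\nu
=6\,G(a,b).
$$

Apply (4) to the two terms of $Z$. The linear parts cancel, leaving

$$
2\int\xi\operatorname{Im}Z\,d\nu=-(a-b)^3\left(\frac1{(a+b)^2}-\frac1{(2-a-b)^2}\right).
$$

This proves (1). At $(a,b)=(\varepsilon p_1,\varepsilon p_0)$, the right side of (1) is $\kappa\varepsilon^2(1-O(\varepsilon^2))$. ∎

### Proof of (b)

Take $(a,b)=(p_1/N,p_0/N)$ and put $\lambda_N=N(1-Z)$. By (5) and the three rules,

$$
\boxed{\ \mathcal I_N(t)=\log2-\int e^{-t_1\lambda_N-t_2\bar\lambda_N}\,d\mu.\ } \tag{7}
$$

*The limit.* For $N>\max(p_0,p_1)$, write $z(1-a,1-b)=e^{-w_N/N}$, where

$$
w_N=-\tfrac{1+i\xi}2\,N\log\big(1-\tfrac{p_1}N\big)-\tfrac{1-i\xi}2\,N\log\big(1-\tfrac{p_0}N\big).
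$$

Then $\lambda_N=N(1-e^{-w_N/N})-z(p_1,p_0)$. For each $\xi$, this converges to

$$
\lambda_\infty=\tfrac{1+i\xi}2\,p_1+\tfrac{1-i\xi}2\,p_0-z(p_1,p_0).
$$

Since $|1-e^{-w}|\le|w|$ when $\operatorname{Re}w\ge0$, we have $|\lambda_N|\le C(1+|\xi|)$ with $C$ independent of $N$. (If $N=\max(p_0,p_1)$, use $|\lambda_N|\le2N$.) Also $\operatorname{Re}\lambda_N\ge0$, because $|Z|\le1$. So every $t$-derivative of order $k$ of the integrand in (7) is bounded by the $\mu$-integrable function $C^k(1+|\xi|)^k$, uniformly in $N$ and $t$.

By dominated convergence, the limit $\mathcal I_\infty$ exists and is given by (7) with $N=\infty$. For the same reason, (7) can be differentiated under the integral any number of times for each $N\le\infty$, the derivatives are continuous, and they converge as $N\to\infty$.

*The Hessian entries.* By this convergence, it suffices to treat finite $N$. Fix $j,k\in\{1,2\}$. Let $Y=Y_t$, and let $X,X'$ be two further outputs, of channels $j$ and $k$ respectively. Differentiating (7) and then using (5) gives

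$$
\begin{aligned}
-N^{-2}\,\partial_{t_j}\partial_{t_k}\mathcal I_N(t)
&=\int(1-Z_X)(1-Z_{X'})Z_Y\,d\mu\\
&=I(S;X\mid Y)-I(S;X\mid Y,X')\\
&=H(X\mid Y)-H(X\mid Y,X')\ \ge\ 0 .
\end{aligned}
$$

The last equality holds because $H(X\mid S,Y)=H(X\mid S,Y,X')=H(X\mid S)$. ∎

### Proof of (c)

For finite $N$, formulas (7) and (6) and part (a) give

$$
D^2\mathcal I_N(0,0)=4\int(\operatorname{Im}\lambda_N)^2\,d\mu=N^2\,G(p_1/N,p_0/N)\ge\kappa-O(N^{-2}).
$$

By (b) we may let $N\to\infty$, which gives $D^2\mathcal I_\infty(0,0)\ge\kappa>0$. By (a), $D^2\mathcal I_N(0,0)$ is also positive for every finite $N\ne p_0+p_1$. In all these cases, continuity gives $D^2\mathcal I_N>0$ at interior points near the origin. Hence $\mathcal I_N$ is not concave. ∎

The proof of the theorem is complete.

## 5. Two by-products

Formula (7) shows that, for any fixed total $t_1+t_2$, the equal split is the least informative one.

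**Corollary.** *Let $N\le\infty$ with $N\ne p_0+p_1$. Then $D^2\mathcal I_N(s,s)>0$ for every $s\ge0$, and*

$$
\mathcal I_N(t_1,t_2)>\mathcal I_N\left(\frac{t_1+t_2}2,\frac{t_1+t_2}2\right)\qquad\text{whenever }t_1\ne t_2 .
$$

*If instead $N=p_0+p_1$, then $\mathcal I_N$ is concave.*

*Proof.* Write $\lambda_N=\rho+i\eta$ with $\rho,\eta$ real, and take real parts in (7):

$$
\mathcal I_N(t)=\log2-\int e^{-(t_1+t_2)\rho}\cos\big((t_1-t_2)\eta\big)\,d\mu .
$$

In particular, $D^2\mathcal I_N(s,s)=4\int\eta^2e^{-2s\rho}\,d\mu$. The function $\eta$ is continuous and vanishes at $\xi=0$. If $N\ne p_0+p_1$, the proof of (c) shows that $\eta$ is not identically zero, which gives the first claim. It also follows that, for $t_1\ne t_2$, the cosine is less than $1$ on a nonempty open set, which gives the second.

If $N=p_0+p_1$, then $a+b=1$ and $Z=z(a,b)+z(b,a)$ is real. So $\eta=0$, and the displayed function is concave. ∎

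**The exponent 6.** The authors of [1] note that this exponent is surprisingly high. To see where it comes from, let $p_0,p_1>0$ and $u=\frac12\log(p_1/p_0)$. As $u\to0$,

$$
\frac{\operatorname{Im}\lambda_\infty}{\sqrt{p_0p_1}}=\xi\sinh u-\sin(u\xi)=\frac{u^3}6\,\xi(1+\xi^2)+O\big(|u|^5(1+|\xi|^5)\big).
$$

This function is odd in $u$ and its linear term cancels, so its square has order $u^6$. Its leading term is proportional to $\xi(1+\xi^2)$, which is the equality case of our Cauchy–Schwarz step. Indeed, $D^2\mathcal I_\infty(0,0)\sim\frac23p_0p_1u^6\sim\kappa$, so the constant $1/6$ is sharp.

## Appendix. The Gaussian comparison

For contrast, [1, Proposition 2.1] records that the opposite inequality holds for Gaussian channels, as a consequence of the concavity theorem of [9, 10]. This fact is not used above. We recall the standard argument for completeness and claim no novelty for it.

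*Let $S$ have any finitely supported law, and let channel $j$ output $f_j(S)$ plus an independent standard Gaussian vector. Then*

$$
I(S;X_1,X_1')+I(S;X_2,X_2')\le2I(S;X_1,X_2).
$$

*Proof.* Let $V=(f_1(S),f_2(S))\in\mathbb R^d$, and let $W$ be an independent standard Gaussian vector. For $\tau\in[0,\infty)^d$, set $U_k=\tau_kV_k+\sqrt{\tau_k}\,W_k$ and $J(\tau)=I(S;U)$. The sum $X_j+X_j'$ is a sufficient statistic for $S$ in $(X_j,X_j')$. So the three informations are the values of $J$ at the block-constant vectors $(2,0)$, $(0,2)$ and $(1,1)$, and it suffices to show that $J$ is concave.

Let $L(\tau,y)=\log\mathbb E\exp\big(y\cdot V-\frac12\sum_k\tau_kV_k^2\big)$. All its derivatives of positive order are bounded. By Bayes' formula, $m_k=\partial_{y_k}L$ and $C_{jk}=\partial_{y_j}\partial_{y_k}L$ are the mean and covariance of $V$ given $U=y$, and

$$
J(\tau)=\tfrac12\sum_k\tau_k\,\mathbb EV_k^2-\mathbb EL(\tau,U).
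$$

In particular, $J$ is continuous. In the open orthant, for $g=L$ or $g=m_j^2$, Gaussian integration by parts and conditioning on $U$ give

$$
\partial_{\tau_k}\mathbb Eg(\tau,U)=\mathbb E(A_kg)(\tau,U),\qquad A_k=\partial_{\tau_k}+\tfrac12\partial_{y_k}^2+m_k\partial_{y_k}.
$$

The equation $(\partial_{\tau_k}+\frac12\partial_{y_k}^2)e^L=0$ reads $\partial_{\tau_k}L+\frac12\partial_{y_k}^2L+\frac12m_k^2=0$. It gives $A_kL=\frac12m_k^2$ and, after differentiation in $y_j$, $A_km_j=0$. Hence $A_k(m_j^2)=C_{jk}^2$, and

$$
\partial_{\tau_j}\partial_{\tau_k}J=-\tfrac12\,\mathbb E\big[C_{jk}^2\big].
$$

The matrix $(C_{jk}^2)$ is positive semidefinite by the Schur product theorem, so $J$ is concave. ∎
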